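# Telescoping sums and renormalised multiple zeta values

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of the theorem of Manchon and Paycha: renormalised nested sums of classical symbols extend the convergent sums and obey the stuffle relations, and the resulting multiple Hurwitz zeta values at nonpositive integers are rational polynomials in the Hurwitz parameters. The values are theirs, and no generality is lost. All the analysis is contained in one telescoping lemma. The poles at nonpositive integers disappear because a polynomial in $n$ has no term in $1/n$.

## Introduction

For $v_1,\dots,v_k\ge0$, the series
$$\zeta(s_1,\dots,s_k;v_1,\dots,v_k)=\sum_{n_1>\dots>n_k>0}(n_1+v_1)^{-s_1}\cdots(n_k+v_k)^{-s_k}$$
converges if $\operatorname{Re}(s_1+\dots+s_j)>j$ for every $j$. Series with a common parameter $v$ multiply by the stuffle rule, for instance $\zeta(s)\zeta(t)=\zeta(s,t)+\zeta(t,s)+\zeta(s+t)$. Meromorphic continuation does not assign a value to every argument, since most tuples of nonpositive integers lie on polar hyperplanes [AET].

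Manchon and Paycha [MP] supplied the missing values by renormalising nested sums of arbitrary classical symbols. Their main result (Theorems 7, 8, 9(2), 10 and Section 5 of the preprint) has three parts:

- The renormalised sums, with strict or weak inequalities, form a stuffle character which extends the convergent sums (Theorem 1 below).
- This defines multiple Hurwitz zeta values at all complex arguments. At nonpositive integers the regularised sums have no pole, and their values are rational polynomials in $v$ (Proposition 2 and Theorem 2).
- Both statements pass to radial sums over $\mathbb Z^d$ (Corollary 1).

We prove all three. In [MP] the smallest index is summed first. Each summation then creates a constant, and possibly a logarithm. These are controlled by the Euler–Maclaurin formula and by cut-off integrals of log-polyhomogeneous symbols. Rationality takes a further induction, which follows Laurent coefficients through five kinds of terms.

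We sum the largest index first and keep the whole tail, as a sequence in its lower bound $n$. Each tail is then a single symbol without logarithms, and the next one is obtained by telescoping. A pole can only come from a term in $1/n$. At nonpositive integers each tail is a polynomial, so the next tail has no pole and is again a polynomial. The stuffle relations are read off from a finite product of characters.

We therefore need no integrals, no estimates on derivatives and no Bernoulli numbers. Nor do we use Hoffman's isomorphism theorem, or the hypothesis of [MP] that the regularisation reaches a region of convergence. Apart from elementary complex analysis, the one result quoted is that the stuffle product and deconcatenation form a bialgebra.

Several ingredients are known. The order of summation is that of [AET]. Continuation by telescoping goes back to Ramanujan and Écalle and is developed in [MSV]. The closest analytic treatment is Saha's [S], which compares truncated multiple zeta sums with the expansions of their tails. Polynomial solutions of the difference equations were studied by Joyner [J] and by Bouillot (see [EMSZ, §2]). The residue formula in Lemma 1 is a discrete form of that of [KV]. Finite parts are multiplied, when exponents cannot cancel, in [MP] for integrals and in [CGPZ] for sums. Lemma 2 is standard, its last part being the theorem of Connes and Kreimer [CK], and Lemma 3 uses the formalism of [H], [HI]. Our contribution is the short deduction of the whole theorem from Lemma 1.

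The proof allows unequal parameters $v_j$, a case left open in [MP]. The corresponding directional limits have since been computed, by longer arguments, by Komori [K] and by Essouabri and Matsumoto [EM]. The renormalisations of [GZ] and [EMS] give other values and do not cover arguments of mixed sign. The classification of all renormalisations in [EMSZ] takes their existence from [MP].

## 1. DISCRETE SUMS BY TELESCOPING

### 1.1 Symbols, families and finite parts

We write $\mathbb N=\{0,1,2,\dots\}$. Let $\alpha$ be a holomorphic function on a domain $W\subset\mathbb C^p$.

**Definition 1.** A *holomorphic family of order $\alpha$* is a sequence $f(n)=f(z,n)$, $n\ge1$, of holomorphic functions on $W$ such that, for every $J\in\mathbb N$,
$$f(z,n)=\sum_{j<J}\lambda_j(z)\,n^{\alpha(z)-j}+O\big(n^{\operatorname{Re}\alpha(z)-J}\big)$$
locally uniformly in $z$. The *coefficients* $\lambda_j$ are holomorphic, and $\lambda_0$ may vanish. Dividing by a holomorphic function $h(z)\not\equiv0$ gives a *meromorphic family*.

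A sequence $\sigma$ with such an expansion and no parameter is called a *symbol*. Its coefficient of $n^{-1}$ is denoted by $\operatorname{res}\sigma$, and is zero if this power does not occur. A classical symbol on $\mathbb R$ restricts to a symbol in this sense. Products of families are families, and orders add.

If a sequence $u(N)$ is a constant $c$ plus finitely many symbols of nonintegral orders, its *finite part* is $\operatorname{fp}u=c$. To see that this is well defined, suppose $u=0$. Then $c+\sum c_\beta N^\beta\to0$, where the sum runs over finitely many $\beta\ne0$. For each $\beta$ in turn, choose $q\in\{2,3\}$ with $q^\beta\neq1$ and apply
$$y(N)\longmapsto \frac{y(qN)-q^\beta y(N)}{1-q^\beta}.$$
This removes $N^\beta$, rescales the other powers, and preserves both $c$ and convergence to zero. Hence $c=0$.

### 1.2 The tail of a family

Put $\nabla F(n)=F(n-1)-F(n)$ for $n\ge1$. All powers $n^\beta$ are read as $0$ at $n=0$ in the proof below.

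**Lemma 1.** *Let $f$ be a meromorphic family of nonconstant order $\alpha$, with coefficients $\lambda_j$. There is a meromorphic family $F=\Sigma f$ of order $\alpha+1$, defined also at $n=0$, with $\nabla F=f$. Its coefficients $\mu_j$ are given by*
$$(j-1-\alpha)\,\mu_j=\lambda_j+\sum_{i<j}(-1)^{j-i}\binom{\alpha+1-i}{j+1-i}\mu_i,\tag{1}$$
*and it has the following properties.*

1. *If $h$ is a holomorphic function and $hf$ is a holomorphic family, then so is $hF/\Gamma(-\alpha-1)$. Where $\operatorname{Re}\alpha<-1$, we have $hF(n)=\sum_{m>n}hf(m)$.*
2. *Let $p=1$, let $f$ be a holomorphic family near $0$, and let $\alpha'(0)\ne0$. Then each $F(z,n)$ has at most a simple pole at $0$, with residue $-\operatorname{res}f(0,\cdot)/\alpha'(0)$. If this number vanishes, $F$ is a holomorphic family near $0$.*

**Proof:** Define the $\mu_j$ by (1) and put $G_J(n)=\sum_{j<J}\mu_jn^{\alpha+1-j}$. The binomial series gives
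$$\nabla n^\beta=\sum_{i\ge1}(-1)^i\binom\beta i n^{\beta-i}\qquad(n\ge2),$$
so (1) says that the first $J$ coefficients of $f-\nabla G_J$ vanish. Where $\operatorname{Re}\alpha<J-1$, set
$$F(n)=G_J(n)+\sum_{m>n}(f-\nabla G_J)(m).\tag{2}$$
This does not depend on $J$, because $\sum_{m>n}\nabla m^\beta=n^\beta$ for $\operatorname{Re}\beta<0$. It satisfies $\nabla F=f$.

Let $g$ be a holomorphic function on an open set where $gf$ is a holomorphic family and all the $g\mu_j$ are holomorphic. After multiplication by $g$, the series in (2) has holomorphic terms which are $O(m^{\operatorname{Re}\alpha-J})$ locally uniformly. Its sum is therefore holomorphic and $O(n^{\operatorname{Re}\alpha+1-J})$. As $J$ can be taken arbitrarily large, $gF$ is a holomorphic family on that set. It remains to choose $g$.

1. By (1), $h\mu_j\prod_{i=0}^j(i-1-\alpha)$ is holomorphic, so we may take $g=h/\Gamma(-\alpha-1)$. The second assertion is (2) with $J=0$.

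2. If $\alpha(0)+1\notin\mathbb N$, then $\operatorname{res}f(0,\cdot)=0$ and we may take $g=1$ near $0$. Otherwise let $j=\alpha(0)+1$. On a small disc about $0$, only the $j$-th factor on the left of (1) has a zero, and it is a simple zero at $0$. The binomial coefficients in that equation become $\binom{j-i}{j+1-i}=0$ at $z=0$. Hence $\mu_j$ has residue $-\lambda_j(0)/\alpha'(0)$, where $\lambda_j(0)=\operatorname{res}f(0,\cdot)$. If this vanishes, take $g=1$. In any case we may take $g=z$. The sequence $(zF)|_{z=0}$ is killed by $\nabla$, so it is constant and equals its coefficient of $n^0$, which is the residue of $\mu_j$. □

## 2. NESTED SUMS AND STUFFLE RELATIONS

### 2.1 Cut-off sums from tails

For a word $w=(f_1,\dots,f_k)$ of sequences, put
$$S_N^<(w)=\sum_{N\ge n_1>\dots>n_k>0}f_1(n_1)\cdots f_k(n_k),$$
and define $S_N^\le$ with weak inequalities between the $n_j$. Both equal $1$ on the empty word. Grouping equal indices gives
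$$S_N^\le(w)=\sum_{\bar w}S_N^<(\bar w),\tag{3}$$
where $\bar w$ is obtained by cutting $w$ into consecutive blocks, in all possible ways, and multiplying the letters in each block.

**Proposition 1.** *Let $f_1,\dots,f_k$ be holomorphic families of orders $\alpha_1,\dots,\alpha_k$, with every sum $\alpha_i+\dots+\alpha_j$ $(i\le j)$ nonconstant. Put $\omega_j=\alpha_1+\dots+\alpha_j+j$ and*
$$T_0=1,\qquad T_j=\Sigma(f_jT_{j-1}),\qquad Z(z)=T_k(z,0).$$

1. *The function $Z/\prod_j\Gamma(-\omega_j)$ is holomorphic on $W$.*
2. *Where all $\operatorname{Re}\omega_j<0$, the function $Z$ is holomorphic, and $T_k(n)$ is the absolutely convergent sum of $f_1(n_1)\cdots f_k(n_k)$ over $n_1>\dots>n_k>n$.*
3. *Where no $\alpha_i+\dots+\alpha_j$ is an integer, $S_N^<(f_1,\dots,f_k)-Z$ is a sum of symbols in $N$ of orders $\omega_1,\dots,\omega_k$. In particular $Z=\operatorname{fp}S_N^<(f_1,\dots,f_k)$ there.*

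**Proof:** By induction and Lemma 1(1), $T_j/\prod_{i\le j}\Gamma(-\omega_i)$ is a holomorphic family of order $\omega_j$. Where all $\operatorname{Re}\omega_i<0$, we also have $T_j(n)=\sum_{m>n}f_j(m)T_{j-1}(m)$, and the corresponding nested sum of absolute values is $O(n^{\operatorname{Re}\omega_j})$ by induction. This proves 1 and 2.

For 3, we have
$$Z=\sum_{j=0}^kT_j(N)\,S_N^<(f_{j+1},\dots,f_k).\tag{4}$$
Indeed, this holds for $N=0$. The right side is the same at $N-1$ and at $N$, because
$$T_j(N-1)=T_j(N)+T_{j-1}(N)f_j(N),$$
$$S_N^<(f_j,\dots,f_k)=S^<_{N-1}(f_j,\dots,f_k)+f_j(N)\,S^<_{N-1}(f_{j+1},\dots,f_k).$$
For $j\ge1$, induction on the length shows that $S_N^<(f_{j+1},\dots,f_k)$ is a constant plus symbols of orders $\omega_l-\omega_j$, $l>j$. As $T_j$ has order $\omega_j$, the assertion follows by solving (4) for the term $j=0$. □

Thus $Z$ is the meromorphic cut-off nested sum of [MP]. Taking $W=\mathbb C^k$ and $f_j=(n+v_j)^{-s_j}$ gives the meromorphic continuation of $\zeta$, with poles contained in the hyperplanes $s_1+\dots+s_j\in j-\mathbb N$.

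### 2.2 Characters of the stuffle algebra

We treat both kinds of sums together: either $\theta=1$ and $S_N=S_N^<$, or $\theta=-1$ and $S_N=S_N^\le$.

Let $\mathcal A$ be a commutative algebra, not necessarily unital. We write the pure tensors of $\mathcal H=\bigoplus_{k\ge0}\mathcal A^{\otimes k}$ as words. The stuffle product has the empty word $\mathbf 1$ as unit, and
$$(a,u)\star(b,w)=\big(a,\,u\star(b,w)\big)+\big(b,\,(a,u)\star w\big)+\theta\,(ab,\,u\star w)$$
for letters $a,b$ and words $u,w$. We quote the following fact ([H, Theorem 3.1], [HI, §§2 and 4]): *the product $\star$ is commutative and associative, and deconcatenation $w\mapsto\sum_{w=w'w''}w'\otimes w''$ is multiplicative for it.*

Linear maps from $\mathcal H$ to a commutative unital $\mathbb C$-algebra have the convolution product
$$(\phi*\chi)(w)=\sum_{w=w'w''}\phi(w')\chi(w'').$$
Its unit $\varepsilon$ equals $1$ on $\mathbf 1$ and $0$ on other words. Maps with $\phi(\mathbf 1)=1$ form a group, and $\log_*$ maps it bijectively onto the maps vanishing at $\mathbf 1$, with inverse $\exp_*$. All these series are finite on each word. A *character* is a unital map that is multiplicative for $\star$.

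**Lemma 2.** *Let $\phi(\mathbf 1)=1$.*

1. *The characters form a subgroup.*
2. *The map $\phi$ is a character if and only if $\log_*\phi$ vanishes on $u\star w$ for all nonempty words $u,w$.*
3. *Let $\phi$ take values in meromorphic germs at $0\in\mathbb C$. There is a unique pair $\phi_\pm$ with $\phi_\pm(\mathbf 1)=1$ and $\phi_-*\phi=\phi_+$ such that, on nonempty words, $\phi_+$ is holomorphic and $\phi_-$ lies in $z^{-1}\mathbb C[z^{-1}]$. If $\phi$ is holomorphic on $w$ and on all its initial segments, then $\phi_+(w)=\phi(w)$. If $\phi$ is a character, so is $\phi_+$.*

**Proof:** Write $m$ for the product $\star$. Both $\phi\mapsto\phi\circ m$ and $\phi\mapsto\phi\otimes\phi$ are homomorphisms into the convolution group of $\mathcal H\otimes\mathcal H$. The characters are the maps on which they agree, which gives 1.

Since $\phi\otimes\phi$ is the product of the commuting elements $\phi\otimes\varepsilon$ and $\varepsilon\otimes\phi$, taking logarithms turns $\phi\circ m=\phi\otimes\phi$ into
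$$(\log_*\phi)\circ m=(\log_*\phi)\otimes\varepsilon+\varepsilon\otimes\log_*\phi.$$
This gives 2.

The equation in 3 reads
$$\phi_+(w)-\phi_-(w)=\sum_{w=w'w'',\ w''\ne\mathbf 1}\phi_-(w')\phi(w'').$$
Separating holomorphic and polar parts determines $\phi_\pm$ by induction on the length, and gives the assertion on initial segments. Induction on total length gives the same uniqueness on $\mathcal H\otimes\mathcal H$. For a character, the pairs $\phi_\pm\circ m$ and $\phi_\pm\otimes\phi_\pm$ both decompose $\phi\circ m=\phi\otimes\phi$, so they coincide. □

### 2.3 Renormalised nested sums

Now let $\mathcal A$ be an algebra of functions on a set containing the positive integers, spanned by functions which restrict to symbols. Let $W\subset\mathbb C$ be a domain containing $0$. Let $\mathcal F$ be the algebra spanned by the holomorphic families whose order satisfies $\operatorname{Re}\alpha'<0$ on $W$.

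**Definition 2.** A *regularisation* is a linear map $R:\mathcal A\to\mathcal F$, with $(R\sigma)(0,n)=\sigma(n)$, which does not raise orders: if $\sigma$ has order $\beta$, then $R\sigma$ is a sum of such families with $\operatorname{Re}\alpha(0)\le\operatorname{Re}\beta$.

This includes the regularisations of [MP], where linearity, local uniformity of remainders, and the equality of $\alpha(0)$ with the order of $\sigma$ are understood.

Define linear maps, vanishing on $\mathbf 1$, by
$$\ell(\sigma_1,\dots,\sigma_k)=\frac{(-\theta)^{k-1}}{k}\,\sigma_1\cdots\sigma_k,\qquad \eta(f_1,\dots,f_k)=\frac{\theta^{k-1}}{k!}\,f_1\cdots f_k.$$
Hoffman's maps are
$$\operatorname{Log}w=\sum\big(\ell(w_1),\dots,\ell(w_r)\big),\qquad\operatorname{Exp}w=\sum\big(\eta(w_1),\dots,\eta(w_r)\big),$$
summed over all cuttings $w=w_1\cdots w_r$ into nonempty blocks. Let $\tilde R$ apply $R$ to each letter. By their form, these three maps fix $\mathbf 1$ and commute with deconcatenation, so composition with them respects convolution. The twisted regularisation of [MP] is
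$$R^\star=\operatorname{Exp}\circ\tilde R\circ\operatorname{Log}.$$

**Lemma 3.** *The map $\Psi_N=S_N\circ R^\star$ is a character, and it equals $S_N$ at $z=0$.*

**Proof:** Let $\delta_x$ evaluate one-letter words at $x$ and kill all other words. The definition of $\star$ shows that $\varepsilon+\theta\delta_x$ is a character. Hence so is $e_x=(\varepsilon+\theta\delta_x)^{*\theta}$, which is $\varepsilon+\delta_x$ for $\theta=1$ and $\sum_{k\ge0}\delta_x^{*k}$ for $\theta=-1$. Expanding, we find
$$S_N=e_N*\cdots*e_1,\qquad(\log_*e_x)(w)=\ell(w)(x).$$
By Lemma 2, $\ell$ kills products of nonempty words. So does $L_n:w\mapsto(R\ell(w))(z,n)$, and therefore $\exp_*L_n$ is a character.

The definition of $\eta$ gives $(\varepsilon+\theta\delta_n)\circ\operatorname{Exp}=\exp_*(\theta\delta_n)$, whence $e_n\circ\operatorname{Exp}=\exp_*\delta_n$. Since $\delta_n\circ\tilde R\circ\operatorname{Log}=L_n$, we obtain
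$$\Psi_N=(\exp_*L_N)*\cdots*(\exp_*L_1),$$
a product of characters. At $z=0$ its factors are the $e_n$. □

**Theorem 1** (Manchon–Paycha). *For every regularisation $R$, and for both strict and weak sums:*

1. *For each word $w$ of length $k$, $\operatorname{fp}\Psi_N(w)$ agrees outside a discrete set with a meromorphic function $\Psi(w)$ on $W$, whose poles have order at most $k$. The map $\Psi$ is a character.*
2. *The renormalised sum $\psi(w)=\Psi_+(w)(0)$ is a character. On a letter $\sigma$, it is the constant Laurent coefficient at $0$ of $\operatorname{fp}\sum_{n\le N}(R\sigma)(z,n)$.*
3. *If $\sigma_j$ has order $\beta_j$ and $\operatorname{Re}(\beta_1+\dots+\beta_j)<-j$ for every $j$, then $\psi(\sigma_1,\dots,\sigma_k)$ is the ordinary convergent nested sum.*

**Proof:**

1. Expand $\Psi_N(w)$, using (3) if $\theta=-1$, into strict sums of at most $k$ families with $\operatorname{Re}\alpha'<0$. Let $\Psi(w)$ be the corresponding combination of the functions $Z$ of Proposition 1. Each $\Gamma(-\omega_j)$ has only simple poles, since $\omega_j'\ne0$. This bounds the order of the poles.

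   Outside a discrete set, $\Psi_N(w)-\Psi(w)$ is a finite sum of symbols of orders $\omega(z)$, with $\operatorname{Re}\omega'<0$. Such functions $\omega$, and their sums, take integer values only on discrete sets. Away from these, $\operatorname{fp}\Psi_N(w)=\Psi(w)$, and $\Psi_N(u)\Psi_N(w)$ has finite part $\Psi(u)\Psi(w)$. By Lemma 3, $\Psi(u\star w)=\Psi(u)\Psi(w)$.

2. This is Lemma 2(3). On a letter, $\Psi_+$ is the holomorphic part of $\Psi$.

3. In each strict sum occurring in 1, the first $j$ families are built from $\sigma_1,\dots,\sigma_m$ for some $m\ge j$. Thus
$$\operatorname{Re}\omega_j(0)\le\operatorname{Re}(\beta_1+\dots+\beta_m)+j<0.$$
By Proposition 1(2) and Lemma 3, $\Psi(w)$ is holomorphic at $0$, with value $\lim_N\Psi_N(w)(0)=\lim_NS_N(w)$. The initial segments of $w$ satisfy the same hypothesis, so $\Psi_+(w)=\Psi(w)$. □

## 3. MULTIPLE ZETA VALUES AT NONPOSITIVE INTEGERS

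### 3.1 Polynomial tails

For $v_j\ge0$ and $\operatorname{Re}c_j>0$, put $C_j=c_1+\dots+c_j$. Consider the following ring of functions of these parameters:
$$K=\mathbb Q[v_1,\dots,v_k,c_1,\dots,c_k,C_1^{-1},\dots,C_k^{-1}].$$

**Proposition 2.** *Let $a_1,\dots,a_{k-1}\in\mathbb N$ and $a_k\in\mathbb Z$. The function*
$$Z(z)=\zeta(-a_1+c_1z,\dots,-a_k+c_kz;v_1,\dots,v_k)$$
*has at most a simple pole at $0$, with residue in $K$. If $a_k\ge0$, it is holomorphic at $0$ and $Z(0)\in K$. If moreover all the $v_j$ equal $v$, then $Z(0)$ has degree $a_1+\dots+a_k+k$ in $v$.*

**Proof:** Use the tails $T_j$ of Proposition 1, with $W=\mathbb C$ and $f_j=(n+v_j)^{a_j-c_jz}$. The coefficients $\binom{a_j-c_jz}{i}v_j^i$ of $f_j$ lie in $K[z]$. In forming $T_j$, the recursion (1) divides only by expressions $m+C_jz$ with $m\in\mathbb Z$, and these are invertible in the Laurent series ring $K((z))$. So all the coefficients of all the $T_j$ lie in $K((z))$.

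We claim that, if $a_1,\dots,a_j\ge0$, then $T_j$ is a holomorphic family near $0$ and $T_j(0,n)$ is a polynomial in $n\ge0$ of degree $a_1+\dots+a_j+j$. This holds for $T_0=1$. If it holds for $j-1$, then $f_jT_{j-1}$ is a polynomial at $z=0$, so it has no term in $n^{-1}$. By Lemma 1(2), $T_j$ is a holomorphic family near $0$. At $z=0$ its difference $\nabla T_j=f_jT_{j-1}$ is a polynomial, so $T_j(0,\cdot)$ is a polynomial of degree one higher. This proves the claim.

A polynomial is its own asymptotic expansion, so these polynomials belong to $K[n]$. For $a_k\ge0$ we get $Z(0)=T_k(0,0)\in K$. For any $a_k$, Lemma 1(2) gives a pole of order at most one, with residue $\operatorname{res}\big((f_kT_{k-1})(0,\cdot)\big)/C_k\in K$.

Finally, let all the $v_j$ equal an integer $v\ge0$. Then $Z(z)$ is the tail $T_k(z,v)$ formed with zero Hurwitz parameters, since both are the same convergent series for large real $z$. The claim now gives the degree. □

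Let $\gamma$ be holomorphic near $0$, with $\gamma(0)=0$ and $\gamma'(0)=1$. By Proposition 1(3), the cut-off nested sum of the families $(n+v_j)^{a_j-c_j\gamma(z)}$ is $Z(\gamma(z))$. The value and the residue in Proposition 2 are unchanged by this substitution.

### 3.2 Stuffle relations and rationality

Let $\mathcal A$ be generated by the functions $\sigma_{s,v}(x)=(x+v)^{-s}$ on $[1,\infty[$, with $s\in\mathbb C$ and $v\ge0$. Given a regularisation $R$, the renormalised values of [MP] are
$$\zeta^R(s_1,\dots,s_k;v_1,\dots,v_k)=\psi(\sigma_{s_1,v_1},\dots,\sigma_{s_k,v_k}).$$

**Theorem 2** (Manchon–Paycha). *In both the strict and the weak version:*

1. *These values are defined at all complex arguments and agree with the series on its domain of convergence. For a common parameter $v$, they satisfy the stuffle relations.*
2. *Let $(R\sigma)(z,n)=\sigma(n)(n+v_0)^{-\gamma(z)}$, with $v_0\ge0$ and $\gamma$ as above, on a disc where $\operatorname{Re}\gamma'>0$. Let $w=(\sigma_{-a_1,v_1},\dots,\sigma_{-a_k,v_k})$ with $a_j\in\mathbb N$. Then $\Psi(w)$ is holomorphic at $0$, and*
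$$\zeta^R(-a_1,\dots,-a_k;v_1,\dots,v_k)=\Psi(w)(0)\in\mathbb Q[v_0,v_1,\dots,v_k].$$
*This polynomial does not depend on $\gamma$. For $v_0=\dots=v_k=v$, its degree in $v$ is $a_1+\dots+a_k+k$.*

**Proof:** Part 1 follows from Theorem 1 and $\sigma_{s,v}\sigma_{t,v}=\sigma_{s+t,v}$.

For part 2, $\Psi_N(w)$ is a rational combination of strict sums whose letters are $P(n)(n+v_0)^{-c\gamma(z)}$. Here $c$ is a positive integer and $P$ is a product of some of the $(n+v_j)^{a_j}$. Expand each $P$ in powers of $n+v_0$ and apply Proposition 2. This shows that $\Psi(w)$ is holomorphic at $0$, with a value in $\mathbb Q[v_0,\dots,v_k]$ independent of $\gamma$. The same applies to the initial segments of $w$, so $\psi(w)=\Psi(w)(0)$ by Lemma 2(3).

When all parameters equal $v$, each of these strict sums has exponents adding up to $a_1+\dots+a_k$ at $z=0$. Exactly one has length $k$, and its coefficient is $1$. The others are shorter, so Proposition 2 gives the degree. □

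**Remark.** The degree is printed as $k$ in [MP, Theorem 10]. The classical formula $\zeta(-a;v)=-B_{a+1}(1+v)/(a+1)$ shows that this is a slip.

**Example.** Take strict sums with $a_1=a_2=0$, $c_1=c_2=1$ and zero Hurwitz parameters. The recursion (1) gives
$$T_1(z,n)=\frac{n^{1-z}}{z-1}-\frac{n^{-z}}2+\frac{z}{12}\,n^{-1-z}+\cdots,\qquad T_2(0,n)=\frac{n^2}2+n+\frac38.$$
The one-letter terms of $R^\star w$ contribute $\frac12\zeta(2z)-\frac12\zeta(z)$, which vanishes at $0$. Hence $\zeta^R(0,0)=3/8$, as in the table of [MP].

## 4. RADIAL SUMS IN HIGHER DIMENSIONS

For $n\ge1$, the number of points of $\mathbb Z^d$ with supremum norm $n$ is $A_d(n)=(2n+1)^d-(2n-1)^d$. Suppose that $A_d\mathcal A\subset\mathcal A$, as is the case in Section 3.2. Following [MP], give the radial symbols $\sigma(|x|)$ the product $\sigma\bullet\tau=A_d\sigma\tau$, and set
$$\psi_d(\sigma_1,\dots,\sigma_k)=\psi(A_d\sigma_1,\dots,A_d\sigma_k).$$

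**Corollary 1.** *The map $\psi_d$ is a character for the stuffle product built on $\bullet$. If the orders $\beta_j$ of the $\sigma_j$ satisfy $\operatorname{Re}(\beta_1+\dots+\beta_j)<-dj$ for all $j$, it equals the convergent sum over nonzero points of $\mathbb Z^d$ nested by their norms. For $R$ as in Theorem 2(2) and $a_j\in\mathbb N$, its value on $(\sigma_{-a_1,v_1},\dots,\sigma_{-a_k,v_k})$ lies in $\mathbb Q[v_0,\dots,v_k]$.*

**Proof:** Multiplication by $A_d$ carries $\bullet$ to the ordinary product and raises orders by $d-1$. The first two assertions therefore follow from Theorem 1, after grouping lattice points by their norm. The last follows from Theorem 2, since $A_d\sigma_{-a,v}$ is a $\mathbb Z[v]$-linear combination of the $\sigma_{-b,v}$ with $b\in\mathbb N$. □
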